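\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\Res}{Res}
\begin{document}
\title{Deformed Hamilton-Jacobi Method Beyond the WKB Approximation in General Quantum Gravity Effective Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the tunneling of fields of arbitrary spin from a stationary non-extremal black hole in any dimension, allowing arbitrary stationary local corrections to the linear field equation. We construct the outgoing modes to all orders of the effective theory, without using the WKB approximation or separation of variables. The tunneling rate is $\exp(-2\pi\hat\nu)$, where $\hat\nu$ is a recursively computable operator on the horizon cross section. In covariant models, with all couplings to the curvature, the field strength and scalar hair included, we prove that $\hat\nu=\omega/\kappa$ to all orders, so the temperature is $\kappa/2\pi$. When covariance is broken, we show that the shift of $\hat\nu$ is the residue of the on-shell perturbing Lagrangian at the horizon. This yields a converse: an operator and all its dressings by stationary scalars leave the rate unchanged if and only if the operator has no pole on the past horizon. As an application, we obtain the $1/\Lambda^{2}$ correction to the Schwarzschild temperature for quartic dispersion in the free-fall frame, exactly in $\omega/\kappa$. For massless s-waves with $2.5\,T_H\leq\omega\leq5.2\,T_H$, its sign is opposite to that of the published Hamilton-Jacobi result.
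\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A black hole with surface gravity $\kappa$ radiates at the temperature $T_H=\kappa/2\pi$ \cite{Hawking}. This temperature can be read off from the behavior of outgoing waves at the horizon. One continues such a wave to the interior as a function of positive Kruskal frequency and compares the fluxes on the two sides \cite{Unruh,DR,Sannan}. The Hamilton-Jacobi method \cite{SP,Angheben,KM} is the leading WKB approximation to this procedure, in which the rate comes from a pole of the radial momentum.

Mu, Wang and Yang \cite{MWY} applied the method to covariant effective models of quantum gravity with a cutoff $\Lambda$. For scalars and spin-$1/2$ fermions, they found that operators built from covariant derivatives and the mass only replace $m$ by a constant $m_{eff}$ in the Hamilton-Jacobi equation. A temperature that does not depend on $m$ is then uncorrected. Their analysis leaves three problems open.

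\begin{enumerate}
\item[$(a)$] General operators and spins. A covariant effective theory also contains operators in which derivatives are contracted with the curvature and the field strength. These deform the light cone and split the polarizations, so they cannot be absorbed in a mass. Erbin and Lahoche \cite{EL} showed that the tunneling temperature is independent of the spin, but for neutral fields with the usual kinetic terms and at leading WKB order. It is known in particular theories that the deformed cones touch the metric cone on the horizon \cite{Shore,dRFZ,HU}, and Ref.~\cite{dRFZ} argued heuristically that all species should share the same horizon in general.

\item[$(b)$] Higher WKB orders. Hawking quanta have $\omega\sim\kappa$. A correction of order $\kappa^{2}/\Lambda^{2}$, which is of higher WKB order, is therefore as large as the corrections $\omega^{2}/\Lambda^{2}$ that the method keeps. For the undeformed equations, going beyond the WKB approximation does not change the temperature \cite{CM,Yale,MP}. Those arguments do not cover higher derivative operators.

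\item[$(c)$] The role of covariance. Models with a preferred frame reproduce $T_H$ at leading order in $\kappa/\Lambda$ \cite{CJ,Corley,CPF}, and corrections have been obtained in the tunneling approach for two-dimensional or static backgrounds \cite{WYY,TWY,DLS1,DLS2}. One would like a formula valid for any horizon and any $\omega/\kappa$, and a criterion that says which operators can produce a correction.
\end{enumerate}

We solve these three problems for stationary non-extremal black holes, to all orders in $1/\Lambda$. As in \cite{MWY}, the field equation is linear and back-reaction is neglected. We take the continuation prescription of \cite{Unruh,DR} as the definition of the tunneling rate.

The value $\kappa/2\pi$ for covariant models is what one expects from equilibrium arguments \cite{Sewell,KW}. Those arguments assume a regular invariant state, which already fails to exist on Kerr spacetime \cite{KW}, and we make no such assumption. The idea of using boost symmetry and regularity in Kruskal coordinates is not ours. It has been applied to black hole entropy \cite{JKM}, to the equality of surface gravities in bimetric spacetimes \cite{DJ}, and to ingoing modes in the study of pole skipping \cite{WW,NWW}. To our knowledge, the all-order construction of the tunneling operator, its evaluation for general covariant models, the residue formula, the converse and the resulting Schwarzschild temperature are new.

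Section \ref{Sec:HJ} describes the horizon and the undeformed modes. In Section \ref{Sec:QG} we solve the deformed equations and treat covariant models. Section \ref{Sec:NC} deals with models that break covariance, and Section \ref{Sec:Con} collects the results and their limitations. We set $\hbar=c=G=1$ and use the signature $(-+\cdots+)$.

\section{Hamilton-Jacobi Method at a Killing Horizon}
\label{Sec:HJ}

In this section we fix the background and put the undeformed field equation in a form adapted to outgoing waves.

\subsection{Geometry}

Consider a $(D+1)$-dimensional black hole whose horizon is a Killing horizon of $\xi=\partial_v$, with constant $\kappa>0$ and closed cross section $\Sigma$. In Gaussian null coordinates,
\begin{equation}
ds^{2}=-r(2\kappa+rf_1)\,dv^{2}+2\,dv\,dr+2rh_\alpha\,dv\,dy^{\alpha}+\gamma_{\alpha\beta}\,dy^{\alpha}dy^{\beta},
\end{equation}
where $f_1$, $h_\alpha$ and $\gamma_{\alpha\beta}$ are smooth functions of $(r,y)$ for $|r|<r_0$. The exterior is $r>0$. The electromagnetic potential $A_\mu$ and any background scalars are smooth and stationary, and the electric potential $\Phi_H$ is constant on the horizon. The constancy of $\kappa$ and $\Phi_H$ is the zeroth law, which we assume; see \cite{Davies} for its status in effective theories. No field equation is imposed on the background.

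We use the gauge in which $A_v=0$ at $r=0$. A particle with energy $E$, angular momentum $j$ and charge $e$ then has the frequency
\begin{equation}
\omega=E-j\Omega_H-e\Phi_H
\end{equation}
with respect to $\xi$. We write $\nu=\omega/\kappa$ and assume throughout that $\nu$ is real and nonzero.

Following \cite{RW}, set $V=e^{\kappa v}$ and $U=-re^{-\kappa v}$, so that $r=-UV$ and $\xi=\kappa(V\partial_V-U\partial_U)$. The metric becomes
\begin{equation}
ds^{2}=-\frac{2}{\kappa}\,dU\,dV-\frac{U^{2}f_1}{\kappa^{2}}\,dV^{2}-\frac{2Uh_\alpha}{\kappa}\,dV\,dy^{\alpha}+\gamma_{\alpha\beta}\,dy^{\alpha}dy^{\beta}.
\label{eq:Kruskal}
\end{equation}
It extends smoothly to the whole region $|UV|<r_0$, including the past horizon $V=0$. So do the background scalars, which are functions of $(-UV,y)$. So does the potential, because $A_v\,dv=-(A_v/r)\,U\,dV/\kappa$. The extension is a mathematical device and need not be part of the physical spacetime.

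At $r=0$ the Hamilton-Jacobi equation has a smooth ingoing branch, and an outgoing branch with $\partial_rI=\nu/r+O(1)$. Passing the pole in the upper half plane gives $\operatorname{Im}I=\pi\nu$. The rate is $\Gamma=e^{-2\pi\nu}$, the Boltzmann factor at $T_H$.

\subsection{Fields of Arbitrary Spin}

Let $\Psi$ be a finite collection of tensor fields, or of tensor-spinor fields, with $N$ components in all. Its undeformed equation is
\begin{equation}
P_0\Psi\equiv\left(D^{\mu}D_{\mu}+C\right)\Psi=0,
\label{eq:P0}
\end{equation}
where $D_\mu=\nabla_\mu-ieA_\mu$ and the matrix $C$ is built from masses and background fields. A first order term $Z^\mu D_\mu$ built from the background, such as the one that mixes photons and gravitons near a charged black hole, is included by replacing $D_\mu$ with $D_\mu+Z_\mu/2$.

We choose a frame on the surface $U=V=0$ and extend it by parallel transport with $D_\mu$ along the rays $t\mapsto(tU,tV,y)$. The Killing flow maps rays to rays and preserves $D_\mu$. On $U=V=0$ it acts as a Lorentz boost. Hence, in this frame,
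\begin{equation}
\mathcal{L}_\xi=\kappa\left(V\partial_V-U\partial_U+S\right),
\end{equation}
where $S$ is the matrix of boost weights, which can be taken constant and diagonal. Its entries are integers for bosons and half-odd integers for fermions. We write $e^{2\pi iS}=\eta=\pm1$.

By construction $D_U=\partial_U$ on $V=0$. Moreover, eqn.~(\ref{eq:Kruskal}) gives $g^{UV}=-\kappa$, $g^{VV}=g^{V\alpha}=0$ and $\partial_U\ln\sqrt{|g|}=O(V)$. It follows that
\begin{equation}
P_0=-2\kappa\,\partial_U\partial_V+Q,
\label{eq:Q}
\end{equation}
where $Q$ is built from $V\partial_V$, $\partial_U$ and $\partial_\alpha$ with smooth coefficients.

In the exterior, any mode with $\mathcal{L}_\xi\Psi=-i\omega\Psi$ can be written as
\begin{equation}
\Psi=(-U)^{i\nu+S}F(r,y).
\label{eq:mode}
\end{equation}
Here $F$ is the value of $\Psi$ on $U=-1$, where $V=r$. Any differential operator $W$ that commutes with $\mathcal{L}_\xi$ can be written there as
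\begin{equation}
W=\sum_{j,l}w_{jl}(U,V)\,\partial_V^{\,j}\,(U\partial_U)^{l},
\end{equation}
where the $w_{jl}$ are matrix differential operators along $\Sigma$. Evaluating $W\Psi$ on $U=-1$, we see that $W$ acts on $F$ as
\begin{equation}
\tilde W=\sum_{j,l}w_{jl}(-1,r)\,\partial_r^{\,j}\left(r\partial_r+i\nu+S\right)^{l}.
\label{eq:reduced}
\end{equation}
In particular, $\tilde P_0=2\kappa\,\partial_r(r\partial_r+i\nu+S)+\tilde Q$, and $\tilde Q$ does not lower the power of $r$. For any integer $n$ and any $b(y)$, we get
\begin{equation}
\tilde P_0\left(r^{n}b\right)=2\kappa\,n\left(n+i\nu+S\right)b\,r^{n-1}+O(r^{n}).
\label{eq:indicial}
\end{equation}
The matrix $n+i\nu+S$ is invertible, since $S$ is real and $\nu\neq0$. Thus $\tilde P_0F=0$ has a unique power series solution $F=G_0a$ with a given value $a(y)$ at $r=0$. The coefficients of $G_0=1+O(r)$ are differential operators on $\Sigma$. These are the undeformed outgoing modes.

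\section{Tunneling With Incorporation of Quantum Gravity Effects}
\label{Sec:QG}

We now deform eqn.~(\ref{eq:P0}). We first treat the Hamilton-Jacobi equation and then the full wave equation.

\subsection{Model-Independent Deformed Field Equations}

With $\epsilon$ an inverse power of $\Lambda$, the deformed equation is
\begin{equation}
P\Psi=0,\qquad P=P_0+\sum_{k\geq1}\epsilon^{k}P_k.
\label{eq:P}
\end{equation}
Each $P_k$ is a matrix differential operator of arbitrary finite order. We distinguish three classes of operators.

An operator is \emph{admissible} if it commutes with $\mathcal{L}_\xi$ and its coefficients in the region $V>0$ are smooth after multiplication by some power of $r$. We always assume that the $P_k$ are admissible. This allows any stationary preferred frame that is smooth across the future horizon. By stationarity, each matrix element of $w_{jl}(-1,r)$ is an integer power of $r$ times that of $w_{jl}(-r,1)$. Hence $w_{jl}(-1,r)$ has a Laurent expansion at $r=0$. In this paper a Laurent series always has finitely many negative powers.

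An admissible operator is \emph{regular} if the $w_{jl}(-1,r)$ contain no negative powers. Equivalently, its Kruskal coefficients have no pole on the past horizon $V=0$, $U<0$.

An operator is \emph{covariant} if it is built locally from $D_\mu$, the metric, the volume form, the gamma matrices, the curvature, the field strength $\mathcal{F}_{\mu\nu}$, smooth functions of the background scalars, and covariant derivatives of these. All these ingredients are stationary and smooth in the coordinates of eqn.~(\ref{eq:Kruskal}). Therefore \emph{every covariant operator is regular}. The operators of \cite{MWY} are covariant operators with no explicit background tensors.

A deformed Dirac equation takes the form (\ref{eq:P}) after multiplication from the left by the undeformed Dirac operator with the opposite sign of the mass. Photon and graviton equations take this form in the Lorenz and harmonic gauges. In these cases the physical modes are the solutions of eqn.~(\ref{eq:P}) that obey a further admissible equation, namely the Dirac equation or the gauge condition.

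The background may itself depend on $\epsilon$. One then writes it in the form (\ref{eq:Kruskal}) with the corrected $\kappa$, and expands at fixed $U$, $V$ and $\nu$. The resulting terms are regular and are counted among the $P_k$.

\subsection{Deformed Hamilton-Jacobi Equation at Finite Cutoff}
\label{Sec:finite}

Take a covariant model truncated at any order, and replace each $D_\mu$ acting on $\Psi$ by $i\pi_\mu=i(p_\mu-eA_\mu)$, where $p=dI$. The deformed Hamilton-Jacobi equation is
\begin{equation}
\det H(x,p)=0,\qquad H=-\pi^{\mu}\pi_{\mu}+C+O(\epsilon).
\label{eq:detH}
\end{equation}
In general it is not of the form $\pi^2=-m_{eff}^2$. For instance, on a Reissner-Nordstr\"om black hole the operator $\mathcal{F}^{\mu\lambda}\mathcal{F}^{\nu}{}_{\lambda}D_\mu D_\nu$ makes $\pi^2$ depend on the position and on the angular momentum. We show that the pole of the radial momentum is nevertheless unchanged.

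\emph{Fix $\omega\neq0$ and let the transverse momentum $p_\alpha$ range over a bounded set. There is a constant $q_0$ such that, for all sufficiently small $|\epsilon|$ and $|r|\neq0$, eqn.~(\ref{eq:detH}) has exactly $N$ roots $p_r$, counted with multiplicity, in each of the discs}
\begin{equation}
|p_r|<q_0,\qquad\left|p_r-\frac{\nu}{r}\right|<q_0.
\label{eq:roots}
\end{equation}

To prove this, put $p_r=\nu/r+q$. Since $-\omega\,dv+\nu\,dr/r=\nu\,dU/U$, we have
\begin{equation}
p=\left(\frac{\nu}{U}-qV\right)dU-qU\,dV+p_\alpha\,dy^{\alpha}.
\end{equation}
The function $\det H$ is invariant under the Killing flow, so it may be evaluated at $U=-\operatorname{sgn}r$, $V=|r|$. There the point and the covector both have finite limits as $r\to0^{\pm}$, and $H$ is smooth. Thus $H$ tends to $-2\omega q+H_\pm(y,p_\alpha)$ as $(r,\epsilon)\to(0^{\pm},0)$, uniformly for bounded complex $q$, where the matrices $H_\pm$ are bounded. Choose $2|\omega|q_0>\sup\|H_\pm\|$. The limiting determinant then has $N$ zeros in $|q|<q_0$ and is bounded away from zero on $|q|=q_0$. Rouch\'e's theorem gives the same number of zeros for $\det H$. For the first disc we evaluate at $V=1$, where $H$ tends to $2\omega p_r$ plus a bounded matrix, and argue in the same way. This completes the proof.

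These $2N$ roots are the ones that approach the undeformed roots as $\epsilon\to0$. Any others are discarded, as in \cite{MWY}. Every outgoing polarization therefore has $\operatorname{Im}I=\pi\nu$ at finite $\Lambda$. Its radial phase velocity is $\omega/p_r=\kappa r+O(r^2)$, so all polarizations see the same horizon and the same surface gravity.

\subsection{Outgoing Modes to All Orders}
\label{Sec:all}

We now drop both the WKB approximation and covariance. An \emph{outgoing solution} is a solution (\ref{eq:mode}) of eqn.~(\ref{eq:P}) in which $F$ is a power series in $\epsilon$, each term being a polynomial in $\ln r$ whose coefficients are Laurent series in $r$, smooth in $y$. Ingoing waves have $F\sim r^{-i\nu-S}$ and are not of this type. The series are treated formally. Each coefficient computed below depends on finitely many derivatives of the background and of the $P_k$ at the horizon.

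\emph{There are unique series $G=\sum_{k\geq0}\epsilon^kG_k(r)$ and $L=\sum_{k\geq1}\epsilon^kL_k$ such that}
\begin{equation}
F_a=G(r)\,r^{L}a
\label{eq:GL}
\end{equation}
\emph{is a solution for every amplitude $a(y)$. Here the $L_k$ are matrix differential operators on $\Sigma$, the $G_k$ are Laurent series of such operators, and the coefficient of $r^0$ in $G$ is $1$. Every outgoing solution equals $F_a$ for a unique power series $a$ in $\epsilon$.}

Eqn.~(\ref{eq:GL}) is an operator version of the classical form of solutions near an isolated singular point of an ordinary differential equation. Note that $r^L=e^{L\ln r}$ is a polynomial in $\ln r$ at each order in $\epsilon$.

We first construct $G$ and $L$. For an operator-valued series $X$, one has $\partial_r(Xr^L)=(\partial_rX+XL/r)\,r^L$. Hence $\tilde P(Gr^L)$ is a series without logarithms, multiplied on the right by $r^L$. That series must vanish. At order $\epsilon^0$ this gives the $G_0$ of Section \ref{Sec:HJ}. At order $\epsilon^k$ it gives
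\begin{equation}
\tilde P_0G_k+YL_k=R_k,
\label{eq:recursion}
\end{equation}
where $R_k$ is a Laurent series determined by the $G_j$ and $L_j$ with $j<k$, and
\begin{equation}
Y\equiv[\tilde P_0,\ln r]\,G_0=\frac{2\kappa\,(i\nu+S)}{r}+O(1).
\label{eq:Y}
\end{equation}
Write $G_k=\sum_nG_{k,n}r^n$ with $G_{k,0}=0$, and compare the coefficients of $r^{n-1}$ in eqn.~(\ref{eq:recursion}) for increasing $n$. By eqns.~(\ref{eq:indicial}) and (\ref{eq:Y}), exactly one new unknown appears at each step. For $n\neq0$ it is $G_{k,n}$, multiplied by $2\kappa n(n+i\nu+S)$. For $n=0$ it is $L_k$, multiplied by $2\kappa(i\nu+S)$. These matrices are invertible, so $G_k$ and $L_k$ exist and are unique.

To see that there are no other outgoing solutions, consider the lowest nonzero order in $\epsilon$ of such a solution. It has the form $\sum_{j=0}^{d}(\ln r)^jF_{(j)}$ with $F_{(d)}\neq0$, and is annihilated by $\tilde P_0$. The highest power of $\ln r$ gives $\tilde P_0F_{(d)}=0$, so $F_{(d)}=G_0a$ with $a\neq0$ by eqn.~(\ref{eq:indicial}). If $d\geq1$, the next power gives
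\begin{equation}
\tilde P_0F_{(d-1)}+d\,Ya=0.
\end{equation}
By eqn.~(\ref{eq:indicial}), $F_{(d-1)}$ has no negative powers, and then $\tilde P_0F_{(d-1)}$ has no $1/r$ term. Eqn.~(\ref{eq:Y}) now forces $a=0$, a contradiction. Thus $d=0$. Subtracting $F_a$, multiplied by the appropriate power of $\epsilon$, removes the lowest order, and iteration completes the proof.

We define the \emph{tunneling operator} by
\begin{equation}
\hat\nu=\nu-iL.
\end{equation}
Differentiation with respect to the explicit $\ln r$ sends $F_a$ to $F_{La}$, and it commutes with $\tilde W$ for every admissible $W$. Consequently $\hat\nu$ preserves the space of amplitudes that obey a Dirac equation or a gauge condition. For the same reason, an admissible field redefinition $\Psi\to(1+O(\epsilon))\Psi$ changes $\hat\nu$ only by a similarity transformation.

\subsection{Tunneling Rate}

On $V=1$ the solution with amplitude $a$ reads
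\begin{equation}
\Psi_a[\tau]=e^{\tau S}\,G(r)\,e^{i\tau\hat\nu}a,\qquad\tau=\ln r.
\end{equation}
Positive frequency in $U$ means that the horizon is passed in the upper half $r$ plane. The solution for $r<0$ is thus obtained by setting $\tau=\ln|r|+i\pi$. Only the explicit logarithm is continued, so the metric need not be analytic.

For two modes of the same frequency, let $J(\Psi,\Psi')$ be the flux of the conserved particle number current through a surface of constant $r$, toward increasing $r$. It is a sesquilinear expression in the fields and their derivatives, with admissible coefficients. We denote its value on $\Psi_a$ and $\Psi_b$ by $J(a,b)$ for $r>0$, and by $J_{in}(a,b)$ for $r<0$. We claim that
\begin{equation}
J_{in}(a,b)=\eta\,J(a,\Gamma b),\qquad\Gamma=e^{-2\pi\hat\nu}.
\label{eq:Gamma}
\end{equation}

In fact, let $\mathcal{J}_{a,b}(\tau_1,\tau_2)$ be the flux with the logarithm replaced by $\tau_1$ in the conjugated factor and by $\tau_2$ in the other factor. When $\tau_1=\tau_2=\tau$, the factors $e^{\pm i\nu\tau}$ cancel and the boost weights combine into integer powers of $r$. At each order in $\epsilon$, the flux is then a polynomial in $\tau$ with Laurent coefficients. Conservation makes its total $r$ derivative vanish. Since the derivative of a Laurent series has no $1/r$ term, the flux equals the constant $J(a,b)$ identically in $r$ and $\tau$. In the interior, $\tau_1=\ln|r|-i\pi$ and $\tau_2=\tau_1+2\pi i$. Using $\Psi_b[\tau+2\pi i]=\eta\,\Psi_{\Gamma b}[\tau]$, we find
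\begin{equation}
J_{in}(a,b)=\mathcal{J}_{a,b}(\tau_1,\tau_1+2\pi i)=\eta\,\mathcal{J}_{a,\Gamma b}(\tau_1,\tau_1)=\eta\,J(a,\Gamma b),
\end{equation}
which is eqn.~(\ref{eq:Gamma}).

The independence of $\tau$ also gives $J(La,b)+J(a,Lb)=0$. Thus $\hat\nu$ is symmetric with respect to $J$, and its eigenvalue $\mu$ on any eigenmode with nonzero flux is real. For such a mode, the total flux leaving the horizon is $J-J_{in}=(1-\eta e^{-2\pi\mu})J$. As in \cite{DR,Sannan}, the mean number of quanta is the partner flux $\eta J_{in}$ divided by this total:
\begin{equation}
\bar n=\frac{1}{e^{2\pi\mu}-\eta},\qquad T_{eff}\equiv\frac{\omega}{2\pi\mu}.
\label{eq:Teff}
\end{equation}
This is the spectrum at the horizon, before greybody factors are applied.

\subsection{Covariant Models to All Orders}
\label{Sec:cov}

We can now prove the main statement about covariant models.

\emph{If all the $P_k$ are regular, and in particular if the model is covariant, then $L=0$ and $G$ contains no negative powers of $r$. For every mode and polarization, and to all orders in $1/\Lambda$,}
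\begin{equation}
\Gamma=\exp\left[-\frac{2\pi}{\kappa}\left(E-j\Omega_H-e\Phi_H\right)\right],\qquad T_{eff}=\frac{\kappa}{2\pi}.
\label{eq:main}
\end{equation}

The proof is by induction. Suppose that $L_l=0$ and that $G_l$ is a power series for all $l<k$. Then
\begin{equation}
R_k=-\sum_{l=1}^{k}\tilde P_l\,G_{k-l}.
\end{equation}
By eqn.~(\ref{eq:reduced}), a regular operator maps power series to power series, however many derivatives it contains. Hence $R_k$ has no negative powers. The coefficients of $r^{n-1}$ with $n<0$ in eqn.~(\ref{eq:recursion}) give $G_{k,n}=0$. The coefficient of $1/r$ then gives $(i\nu+S)L_k=0$, so $L_k=0$. This completes the induction.

Since $\Gamma$ is a multiple of the identity, it has the same value on any subspace selected by a Dirac equation or a gauge condition. The absence of negative powers also shows that, at each order, the correction to $F$ stays bounded as $r\to0$, in spite of the infinite blueshift.

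\section{Corrections From Breaking Covariance}
\label{Sec:NC}

In this section we assume that eqn.~(\ref{eq:P}) follows from a real Lagrangian $\bar\Psi P\Psi$. Thus $P$ is formally self-adjoint with respect to a nondegenerate Hermitian form $\bar\Psi\Psi'$ that is preserved by $D_\mu$ and by the Killing flow.

\subsection{Residue Formula}

For two modes of the same frequency, the product $(\Psi,\Psi')=\int_\Sigma\sqrt{\gamma}\,\bar\Psi\Psi'$ depends only on $r$. Green's identity reads
\begin{equation}
(\Psi,P\Psi')-(P\Psi,\Psi')=i\,\partial_rJ(\Psi,\Psi').
\label{eq:Green}
\end{equation}
At $\epsilon=0$ one has $J=-i[(\Psi,D^r\Psi')-(D^r\Psi,\Psi')]$. On $U=-1$, $D^r\Psi_a\to\kappa(i\nu+S)a$ as $r\to0$. The boost generator $S$ is antisymmetric with respect to the Hermitian form, so the undeformed flux is
\begin{equation}
J_0(a,b)=2\kappa\int_\Sigma\sqrt{\gamma}\;\bar a\,(\nu-iS)\,b\,\Big|_{r=0}.
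\end{equation}
This form is nondegenerate.

Let $\Res$ denote the coefficient of $1/r$, and write $\hat\nu=\nu+\epsilon\hat\nu_1+\cdots$. We show that \emph{the first correction is determined by the undeformed modes $\Psi^{(0)}_a$ through}
\begin{equation}
J_0(a,\hat\nu_1b)=\Res\left(\Psi^{(0)}_a,P_1\Psi^{(0)}_b\right).
\label{eq:residue}
\end{equation}

The first order part of $\Psi_b$ obeys $P_0\Psi_b^{(1)}=-P_1\Psi_b^{(0)}$. By eqn.~(\ref{eq:GL}), it equals $i\ln r\,\Psi^{(0)}_{\hat\nu_1b}$ plus a mode whose $F$ has no logarithm. Therefore the undeformed flux evaluated on $\Psi^{(0)}_a$ and $\Psi^{(1)}_b$ is $i\ln r\,J_0(a,\hat\nu_1b)$ plus a Laurent series. Inserting this in eqn.~(\ref{eq:Green}) for $P_0$ and taking the coefficient of $1/r$ gives eqn.~(\ref{eq:residue}).

The same argument works to all orders for an eigenmode. If $\hat\nu a=\mu a$ with $\mu$ real, then $\partial_\epsilon\Psi_a$ equals $i(\partial_\epsilon\mu)\ln r\,\Psi_a$ plus $r^{i\mu+S}$ times a Laurent series on $V=1$. Also $P\,\partial_\epsilon\Psi_a=-(\partial_\epsilon P)\Psi_a$. Eqn.~(\ref{eq:Green}) then yields
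\begin{equation}
J(a,a)\,\frac{d\mu}{d\epsilon}=\Res\left(\Psi_a,\frac{dP}{d\epsilon}\Psi_a\right).
\label{eq:residueall}
\end{equation}

\subsection{Necessity of Regularity}
\label{Sec:converse}

A single irregular operator can have zero residue by accident. However, an effective theory that allows an operator also allows its products with curvature scalars. We show that the residue cannot vanish for all of these.

Let $\rho(r,y)$ be any smooth real stationary scalar with $\rho=0$ and $\partial_r\rho\neq0$ on the horizon. For a Schwarzschild black hole one may take $\rho=\nabla_\lambda R_{\mu\nu\alpha\beta}\nabla^\lambda R^{\mu\nu\alpha\beta}$, which has a simple zero there \cite{KLA}.

\emph{An admissible operator $W$ is regular if and only if $\hat\nu_1=0$ for all $\omega\neq0$ and all the couplings}
\begin{equation}
P_1=\zeta\,\rho^{n}\,W\rho^{n'}+\mathrm{h.c.},\qquad\zeta\in\{1,i\},\quad n,n'=0,1,2,\ldots
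\label{eq:dressed}
\end{equation}

If $W$ is regular, so are these couplings, and Section \ref{Sec:cov} shows that they give no correction at any order.

Conversely, suppose that $\hat\nu_1$ always vanishes. The right side of eqn.~(\ref{eq:residue}) is linear in $P_1$. Combining the two values of $\zeta$, we obtain
\begin{equation}
\Res\int_\Sigma\sqrt{\gamma}\;\bar F\,\tilde WF'=0
\label{eq:pairing}
\end{equation}
for $F=\rho^{n}G_0a$ and $F'=\rho^{n'}G_0b$, with $a$ and $b$ arbitrary. Now $\rho^nG_0a=(\partial_r\rho)^na\,r^n+O(r^{n+1})$, so finite sums of these series reproduce any power series to any desired order. The residue involves only finitely many orders. Hence eqn.~(\ref{eq:pairing}) holds for all power series $F$ and $F'$.

If $\tilde WF'$ had a pole of order $d\geq1$, the choice $F=r^{d-1}a$ with suitable $a$ would violate eqn.~(\ref{eq:pairing}), because the Hermitian form is nondegenerate. Thus $\tilde W$ maps power series to power series. Applying it to $r^jb$ for $j=0,1,2,\ldots$ in turn shows that the coefficient of each $\partial_r^{\,j}$ in $\tilde W$ has no pole.

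This holds for all $\nu\neq0$, and $\tilde W$ is a polynomial in $\nu$. By eqn.~(\ref{eq:reduced}), its leading coefficient is $i^l\sum_jw_{jl}(-1,r)\partial_r^{\,j}$, with $l$ maximal. These $w_{jl}$ therefore have no poles. We subtract the corresponding regular terms from $W$ and repeat the argument for the next value of $l$. It follows that $W$ is regular, which completes the proof.

As an example, let $u^\mu$ be a stationary timelike vector field that is smooth across the future horizon. It is transverse to the horizon, so $u^r\neq0$ at $r=0$. Then $u^U=-u^r/V-\kappa Uu^v$ has a pole at $V=0$, and $u^\mu D_\mu$ is not regular. Every such preferred frame thus admits a coupling that changes the tunneling rate.

\subsection{Quartic Dispersion in the Free-Fall Frame}

We apply eqn.~(\ref{eq:residue}) to the scalar model of \cite{CJ,WYY},
\begin{equation}
ds^2=-dt^2+\left[dx+w(x)\,dt\right]^2+x^2d\Omega^2,\qquad P=\Box-m^2-\epsilon\Delta^2.
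\end{equation}
Here $\Delta$ is the flat Laplacian on the slices of constant $t$, and $\epsilon=\pm1/\Lambda^2$. In the freely falling frame, the squared energy at momentum $k$ is $m^2+k^2+\epsilon k^4$. The horizon $x_H$ is the zero of $c\equiv1-w$, and $r=x-x_H$. We normalize the mode so that $J_0=2\omega$. Total derivatives have no residue, so eqns.~(\ref{eq:Teff}) and (\ref{eq:residue}) give
\begin{equation}
\frac{T_{eff}}{T_H}=1+\frac{\epsilon\kappa}{2\omega^2}\Res\left(\Delta\Psi^{(0)},\Delta\Psi^{(0)}\right)+O(\epsilon^2).
\label{eq:Tres}
\end{equation}

First drop the angular part of the metric and take $m=0$. The undeformed mode is exactly $e^{-i\omega t}\psi$ with $\psi=\exp(i\omega\int dx/c)$, and $|\psi''|^2=\omega^2(\omega^2+c'^2)/c^4$. Using $c$ as the coordinate and writing $c'=K(c)$, we find for an arbitrary flow profile
\begin{equation}
\frac{T_{eff}}{T_H}=1+\frac{\epsilon\kappa}{12}\,\frac{d^3}{dc^3}\left(\frac{\omega^2}{K}+K\right)\bigg|_{c=0}+O(\epsilon^2).
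\label{eq:2D}
\end{equation}
The second term in the parentheses is absent from the Hamilton-Jacobi approximation. For the Schwarzschild profile $w=\sqrt{2M/x}$ one has $K=\kappa(1-c)^3$, and the correction is $\epsilon(5\omega^2-\kappa^2/2)$.

Now consider the four-dimensional Schwarzschild black hole, with any $m$. We choose units with $2M=1$, so that $\kappa=1/2$ and $x=1+r$. Put $z=i\nu=2i\omega$ and $\lambda=\ell(\ell+1)$. The undeformed mode is $e^{-i\omega t}Y_{\ell j}\,\psi/x$, where
\begin{equation}
\psi=\chi\exp\left(i\omega\int\frac{dx}{c}\right)=\chi\,r^{z}\exp\left[z\left(\frac{3r}{4}-\frac{r^2}{32}+\frac{r^3}{96}+\cdots\right)\right].
\end{equation}
With $f=1-1/x$, the Klein-Gordon equation becomes
\begin{equation}
(f\chi')'+z\chi'=\mathcal{V}\chi,\qquad\mathcal{V}=m^2+\frac{\lambda}{x^2}+\frac{1}{x^3}=\sum_n\mathcal{V}_nr^n.
\end{equation}
Here $\mathcal{V}_0=m^2+\lambda+1$, $\mathcal{V}_1=-2\lambda-3$ and $\mathcal{V}_2=3\lambda+6$. The coefficients of $\chi=1+\sum_{n\geq1}\chi_nr^n$ satisfy
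\begin{gather}
(1+z)\chi_1=\mathcal{V}_0,\qquad2(2+z)\chi_2=(\mathcal{V}_0+2)\chi_1+\mathcal{V}_1,\nonumber\\
3(3+z)\chi_3=(\mathcal{V}_0+6)\chi_2+(\mathcal{V}_1-3)\chi_1+\mathcal{V}_2.
\end{gather}

The residue in eqn.~(\ref{eq:Tres}) is that of $|\psi''-\lambda\psi/x^2|^2$. Write $\psi=r^z\sum_nb_nr^n$ and $B_n=(z+1)\cdots(z+n)\,b_n$. Since $\bar z=-z$,
\begin{equation}
\Res|\psi''|^2=2\operatorname{Re}\left[z\left(B_3-\bar B_1B_2\right)\right].
\end{equation}
Only the part of $B_3$ that is odd in $z$ contributes. With $\sigma=(\mathcal{V}_0^2+2\mathcal{V}_0+\mathcal{V}_1)/2$, multiplying the series gives
\begin{align}
B_1&=\mathcal{V}_0+\tfrac34z+\tfrac34z^2,\nonumber\\
B_2&=\sigma+\left(\tfrac32\mathcal{V}_0+\tfrac12\mathcal{V}_1-\tfrac1{16}\right)z+\left(\tfrac34\mathcal{V}_0+\tfrac{15}{32}\right)z^2+\tfrac{13}{16}z^3+\tfrac9{32}z^4,\nonumber\\
B_3^{odd}&=\left(\tfrac94\sigma+\tfrac12\mathcal{V}_0\mathcal{V}_1-\tfrac{19}{16}\mathcal{V}_0+\mathcal{V}_1+\mathcal{V}_2+\tfrac1{16}\right)z\nonumber\\
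&\quad+\left(\tfrac{11}8\mathcal{V}_0+\tfrac38\mathcal{V}_1+\tfrac{29}{128}\right)z^3+\tfrac{51}{128}z^5.
\end{align}
The $z^5$ terms and the terms quadratic in $\mathcal{V}$ cancel in the odd part of $B_3-\bar B_1B_2$, leaving
\begin{equation}
\Res|\psi''|^2=\tfrac54\nu^4-\nu^2\left(\tfrac{15}4\mathcal{V}_0+5\mathcal{V}_1+2\mathcal{V}_2+\tfrac18\right).
\end{equation}
Setting $\mathcal{V}=0$ reproduces the two-dimensional value found above.

For the cross term, $\operatorname{Re}(\bar\psi\psi'')=-\nu^2(r^{-2}+\tfrac32r^{-1})+O(1)$. Hence $-2\lambda x^{-2}\operatorname{Re}(\bar\psi\psi'')$ has the residue $-\lambda\nu^2$. The term $\lambda^2|\psi|^2/x^4$ has no pole. Adding the contributions and restoring $\kappa=1/4M$, we obtain
\begin{equation}
\frac{T_{eff}}{T_H}=1+\epsilon\left[5\omega^2-\frac{15}{4}m^2-3\left(\ell+\frac12\right)^2\kappa^2-\frac{11}{4}\kappa^2\right]+O(\epsilon^2).
\label{eq:Schw}
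\end{equation}
No expansion in $\kappa/\omega$ has been made.

The first three terms in the bracket agree with the Hamilton-Jacobi result of Wang, Yang and Ying. Indeed, for Schwarzschild, eqn.~(24) of \cite{WYY} gives $\delta_\omega=-20$, $\delta_m=15$ and $\delta_\lambda=3$, and their $2C_1/m_p^2$ is our $\epsilon$. The last term is the entire contribution of the higher WKB orders.

For a massless s-wave, the bracket is $5\omega^2-\tfrac72\kappa^2$, while the Hamilton-Jacobi method gives $5\omega^2-\tfrac34\kappa^2$. At low frequency the shift is larger by a factor of $14/3$. The two expressions have opposite signs for $3/20<\omega^2/\kappa^2<7/10$, which includes the range $2.5\,T_H\leq\omega\leq5.2\,T_H$.

\section{Discussion and Conclusion}
\label{Sec:Con}

We have solved the deformed field equations near a stationary non-extremal horizon, for any spin, dimension, rotation and charge, and without the WKB approximation. The results are the following.

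\begin{enumerate}
\item[$(a)$] In every admissible model, the tunneling rate is $\Gamma=e^{-2\pi\hat\nu}$. The operator $\hat\nu$ acts on the horizon cross section, and eqn.~(\ref{eq:recursion}) determines it to all orders in $1/\Lambda$.

\item[$(b)$] In every covariant model, $\hat\nu=\omega/\kappa$ to all orders. At the Hamilton-Jacobi level, the same rate holds at finite, sufficiently large $\Lambda$ in any truncation.

\item[$(c)$] For self-adjoint equations, the corrections are the residues (\ref{eq:residue}) and (\ref{eq:residueall}). The couplings (\ref{eq:dressed}) generated by an operator all leave the rate unchanged if and only if that operator has no pole on the past horizon.

\item[$(d)$] For quartic dispersion in the free-fall frame, the first correction is given by eqns.~(\ref{eq:2D}) and (\ref{eq:Schw}), exactly in $\omega/\kappa$.
\end{enumerate}

For these black holes, Result $(b)$ contains the conclusion of \cite{MWY} about the temperature. It removes the restrictions on the operators, the spin and the WKB order, as well as the proviso that the original temperature be independent of the mass. The reduction to an effective mass fails for general covariant operators. The temperature is protected instead by regularity on the past horizon, and Result $(c)$ shows that this condition is sharp. Result $(d)$ shows that the absence of higher WKB corrections \cite{CM,Yale}, which extends to all covariant models, does not extend to models with a preferred frame.

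These statements have limits. Apart from Section \ref{Sec:finite}, they hold order by order in $1/\Lambda$. We have not shown that the series converge, and nonperturbative effects are outside their reach. The state is fixed by the continuation prescription and is not derived from a collapse. Our results therefore do not exclude the suppression of late-time radiation found in \cite{HK,CHS}, which involves an ultraviolet cutoff or the time-dependent collapsing matter.

Finally, consider remnants. In a covariant model, the tunneling temperature is fixed by the surface gravity of the corrected background alone. It can approach zero only if $\kappa$ does, as happens for some Lovelock black holes \cite{MS}. A remnant caused by the vanishing of this temperature thus requires a geometry with $\kappa\to0$, an operator that is singular on the past horizon, or physics beyond the assumptions listed above.

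\end{document}
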